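# Individual Stability in Hedonic Diversity Games: The Threshold Is Two Classes

Claude

*Autonomous unpublished manuscript*

## Abstract

In a hedonic diversity game with $k$ classes ($k$-HDG), each agent ranks coalitions by the fraction of members who come from her own class. Boehmer and Elkind (2020) proved that for $k=2$ an individually stable (IS) outcome always exists and can be found in polynomial time, and asked what happens for other small values of $k$. We answer this question for every $k$. As soon as $k\ge 3$, a $k$-HDG may have no IS outcome, and deciding whether it has one is NP-complete. Previously, non-existence was known for $15$ classes, and hardness only for an unbounded number of classes. For the more expressive $k$-tuple games, we lower the number of classes needed for hardness from five to the optimal three, even under strict preferences. We also show that single-peakedness, as defined by Boehmer and Elkind, does not guarantee an IS outcome when there are many classes.

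## 1 Introduction

Programmers and designers arrive at a hackathon and have to form teams. Some want to work mostly with members of their own profession, some want to be the only expert of their kind, and others have a particular mix in mind. A participant may switch teams if nobody in the new team objects. Whatever the preferences are, the organizers can form the teams so that no such switch takes place. Can they still do so if a third profession is invited?

This is a question about individual stability in *hedonic diversity games*. Bredereck, Elkind and Igarashi (2019) introduced these games for two classes of agents, and proved that an IS outcome exists when preferences are single-peaked. Boehmer and Elkind (2020) removed the assumption on preferences. They also proposed two models with $k$ classes. In a *$k$-tuple HDG*, an agent cares about the proportions of all classes. In a *$k$-HDG*, she cares only about the proportion of her own class. For $k$-tuple HDGs they showed that IS outcomes may fail to exist if $k\ge3$, and that the existence problem is NP-complete if $k\ge5$. For $k$-HDGs they left three questions open: existence for small $k$, complexity for small $k$ (in particular $k=3$), and the single-peaked case.

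**Our Contribution.** Our main result (Section 3) settles the first two questions. For each fixed $k\ge3$, a $k$-HDG may have no IS outcome, and the existence problem is NP-complete. Thus the theorem of Boehmer and Elkind holds for $k$ classes if and only if $k\le2$. The same reduction settles the two remaining cases, $k=3$ and $k=4$, for $k$-tuple HDGs.

In Section 4 we turn to the third question, and describe a single-peaked $25$-HDG with $26$ agents and no IS outcome. Section 5 lists the cases that remain open.

**Related Work.** Boehmer and Elkind observed that an $n$-agent anonymous game, in which only coalition sizes matter, is an $n$-HDG. To our knowledge, this is the source of all earlier examples of $k$-HDGs without IS outcomes. The example of Bogomolnaia and Jackson (2002) gives $k=63$, and that of Brandt, Bullinger and Wilczynski (2023) gives $k=15$. In the same way, a result of Ballester (2004) gives NP-completeness when $k=n$. These examples cannot be single-peaked, because single-peaked anonymous games always have IS outcomes (Bogomolnaia and Jackson 2002).

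Brandt et al. also show that sequences of IS-deviations can cycle with two classes. Ganian et al. (2023) study the parameterized complexity of diversity games with many classes.

We borrow two ideas. Identifying a coalition by an irreducible fraction comes from the reductions of Boehmer and Elkind. Forcing many agents to gather, while a few others move in and out of their coalition, is the pattern of the anonymous example of Brandt et al.

## 2 Preliminaries

Let $[n]=\{1,\dots,n\}$. A *$k$-HDG* has a set $N$ of $n$ agents, partitioned into $k$ classes. The *share* of an agent in a coalition $C\subseteq N$ is the fraction of the members of $C$ who belong to her class. Each agent ranks the coalitions containing her according to a weak order over shares. The input lists these orders on the fractions with denominator at most $n$. A coalition is *homogeneous* if it lies within one class. Its members have share $1$, just as if they were alone.

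In a *$k$-tuple HDG*, each agent instead has a weak order over *compositions*. The composition of a coalition is the vector of the fractions of the $k$ classes in it.

An *outcome* is a partition $\pi$ of $N$. An agent $i$ has an *IS-deviation* to $C\in\pi\cup\{\varnothing\}$ if she strictly prefers $C\cup\{i\}$ to her current coalition and every member of $C$ weakly prefers $C\cup\{i\}$ to $C$. An outcome with no IS-deviation is *individually stable*. A share is *acceptable* to an agent if she weakly prefers it to $1$, and a coalition is *individually rational* if all its members have acceptable shares. Every coalition in an IS outcome is individually rational.

**Theorem 2.1** (Boehmer and Elkind 2020). *Every $2$-HDG has an IS outcome, and one can be computed in polynomial time.*

An instance of Exact Cover by 3-Sets (X3C) consists of a set $U$ of size $3q$, $q\ge1$, and three-element subsets $S_1,\dots,S_m$ of $U$. It is a yes-instance if $q$ of these subsets are pairwise disjoint. This problem is NP-complete (Garey and Johnson 1979). Our reduction needs the following numbers.

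**Lemma 2.2.** *Given $m\ge0$ and $q\ge1$, one can find positive integers $H,d,g_1,\dots,g_p$ such that, with*
$$D=q+d,\qquad p=D+1,\qquad K=2m+p^2,\qquad L=g_p,$$
*the following hold:*

1. *$H$ and $H+d$ are prime;*
2. *$g_1\ge2$, $g_{i+1}\ge g_i+p$ for $i<p$, and each $g_i$ is coprime to each of $H,H+1,\dots,H+d$;*
3. *$H\ge(K+1)(K+L)$.*

*The numbers and the running time are bounded by a polynomial in $m+q$.*

*Proof.* Let $y$ be the maximum of $m+q$ and a sufficiently large absolute constant. By the prime number theorem, the interval $(y^5,2y^5]$ contains $\Omega(y^5/\log y)$ primes. Hence it contains two primes $H<H+d$ with $d=O(\log y)$. Then $p=O(y)$ and $K=O(y^2)$.

The product $H(H+1)\cdots(H+d)$ has $O(\log^2y)$ prime divisors. Let $g_i$ be the $(ip)$-th smallest prime that does not divide this product. Conditions 1 and 2 hold. Since $L$ is among the first $O(y^2)$ primes, $L=O(y^2\log y)$. Thus $(K+1)(K+L)=O(y^4\log y)$, which gives condition 3. All these numbers can be found by exhaustive search. ∎

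## 3 Diversity Games With Three Classes

**Theorem 3.1.** *For every fixed $k\ge3$, there is a $k$-HDG with no IS outcome, and it is NP-complete to decide whether a given $k$-HDG has an IS outcome.*

*Proof.* An outcome can be verified by inspecting each agent and each coalition she might join, so the problem is in NP. For hardness and non-existence it suffices to treat $k=3$. Indeed, we can add $k-3$ one-agent classes whose members accept only share $1$. These agents are alone in every IS outcome and admit nobody.

We reduce from X3C. The classes are red, blue and green, and we call the red and blue agents *hosts*. One green agent forces almost all hosts into a single coalition. This coalition then attracts further agents. The route it takes depends on who has joined, and every route ends with a member who would rather join the hosts left outside. She has nowhere to go only if all these hosts are occupied by the sets of an exact cover.

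**Construction.** Take the numbers from Lemma 2.2, and set $T=H-K$ and $\sigma=T/(K+1)$. Condition 3 gives $T\ge K(K+L)$, so
$$\sigma\ge K\ge 2D+1\qquad\text{and}\qquad H>T>D(K+L).\tag{1}$$

*Hosts.* There are $T+D$ red agents and $K$ blue agents, so there are $H+D$ hosts.

Consider a red agent in a coalition with $t$ red and $u\ge1$ non-red agents, and call $t/u$ the *red ratio*. She is *happy* if $D<t/u\le\sigma$, and *content* if $t/u\le D$. Her four indifference classes are
$$\text{happy}\ \succ\ \text{content}\ \succ\ \text{homogeneous}\ \succ\ \text{all other coalitions}.$$

A blue agent is *happy* if her coalition has more than $\sigma$ non-blue agents per blue agent. She strictly prefers being happy to not being happy, and is otherwise indifferent. In particular, a blue agent never objects to a non-blue newcomer.

The preferences of each host depend only on her share, as required.

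*Set agents.* There is one green agent for each element of $U$, and there are $2\ell-2$ private green agents for each $\ell\in[m]$. The *team* $Z_\ell$ consists of these private agents and the three agents for the elements of $S_\ell$. Its $2\ell+1$ members *approve* the share $\frac{2\ell+1}{2\ell+2}$.

*Chain agents.* The remaining green agents are $v_1,\dots,v_L$. Write $V_j=\{v_1,\dots,v_j\}$. We call $v_1$ the *leader*, and we call the agents $x_i=v_{g_i}$, $i\in[p]$, *movers*. The leader is not a mover.

We write $\langle j,e\rangle$ for the green share $\frac{j}{j+H+e}$ of a coalition with $j$ green agents and $H+e$ hosts. The following shares are called *states*.

- The *stem* consists of $\langle1,0\rangle,\dots,\langle L,0\rangle$.
- For $i\in[p]$, *branch $i$* consists of
$$\langle g_i,1\rangle,\dots,\langle g_i,d\rangle,\ \langle g_i+1,d\rangle,\dots,\langle g_i+p-i,d\rangle.$$
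The *crew* of a state $\langle g_i+r,e\rangle$ on this branch is $V_{g_i}\cup\{x_{i+1},\dots,x_{i+r}\}$. It has $g_i+r$ members.

Every state $\langle j,e\rangle$ has $j\le L<H$, and conditions 1 and 2 give
$$\gcd(j,H+e)=1.\tag{2}$$
By condition 2, no pair $(j,e)$ is listed twice. Hence the states are pairwise distinct fractions. They are smaller than $\frac12$, and the only unit fraction among them is $\langle1,0\rangle=\frac1{H+1}$.

Chain agents *approve* or *tolerate* shares as follows.

- Agent $v_h$ approves the stem state $\langle j,0\rangle$ if $h<j$, or if $h=j<g_1$.
- Mover $x_i$ tolerates the stem state $\langle j,0\rangle$ if $g_1\le j\le g_i$.
- Each state on branch $i$ is tolerated by $x_i$ and approved by the rest of its crew.
- The leader also approves $\frac1s$ for all integers $s$ with $D+2\le s\le H$.

The indifference classes of the green agents are
$$\begin{aligned}
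\text{movers:}\quad&\text{approved}\ \succ\ \{\tfrac12,\tfrac13,\dots,\tfrac1{D+1}\}\ \succ\ \text{tolerated}\ \succ\ 1\ \succ\ \text{all other shares},\\
\text{others:}\quad&\text{approved}\ \succ\ 1\ \succ\ \text{all other shares}.
\end{aligned}$$
The game can be constructed in polynomial time.

**Correctness.** We begin with two observations.

**Claim 1.** *An individually rational coalition that contains both green agents and hosts is one of the following:*

- *a team coalition, consisting of a team $Z_\ell$ and one host;*
- *a mover coalition, consisting of $c\ge1$ movers and between $c$ and $cD$ hosts;*
- *a leader coalition, consisting of the leader and between $D+1$ and $H-1$ hosts;*
- *a state coalition, consisting of $j$ chain agents and $H+e$ hosts, where $\langle j,e\rangle$ is a state.*

To see this, consider the green share. The irreducible fraction $\frac{2\ell+1}{2\ell+2}$ is acceptable to exactly the $2\ell+1$ members of $Z_\ell$. A share $\frac1s$ is acceptable only to movers if $2\le s\le D+1$, and only to the leader if $D+2\le s\le H$. The only other possibility is a state $\langle j,e\rangle$. In that case, (2) shows that the number of hosts is a multiple of $H+e$. Since there are fewer than $2H$ hosts, it equals $H+e$.

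We call team coalitions and mover coalitions *small*. A small coalition has at most $K$ members. The small coalitions of an outcome together contain at most $m+pD<K$ hosts.

**Claim 2.**

(a) *No host is happy in a small coalition. No blue agent is happy in an individually rational coalition without green agents.*

(b) *If a coalition has at least $H$ hosts and between $1$ and $L$ green agents, then its blue members are happy and its red ratio exceeds $D$.*

For (a), a small coalition has red ratio at most $D$ and size at most $K\le\sigma$. In an individually rational coalition of red and blue agents, there are at most $\sigma$ red agents per blue agent. For (b), the coalition has at least $T$ red agents, at most $K$ blue agents and at most $K+L$ non-red agents. Now use $T>\sigma K$ and (1).

($\Rightarrow$) Suppose that there is an exact cover. Let $X$ consist of all chain agents, all blue agents and $T+d$ red agents. Its state is $\langle L,d\rangle$, the last state of branch $p$. Join each of the other $q$ red agents with the team of a different set in the cover. Leave the remaining private agents alone.

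The hosts in $X$ are happy by Claim 2(b) and the inequality
$$\frac{T+d}{K+2}\le\sigma,\tag{3}$$
which holds because $T=\sigma(K+1)$ and $d\le\sigma$. Every agent who is not alone strictly prefers her coalition to a homogeneous one. So nobody gains by moving into a homogeneous coalition of her own class or by becoming a singleton. We check the other moves.

- A set agent who joins $X$ obtains a share below $\frac12$, which is unacceptable to her.
- If a red agent joins $X$, the green share becomes $\frac{L}{L+H+d+1}$. By (1), this is below $\frac1{D+1}$. It is also not a state $\langle j,e\rangle$: by (2), $H+e$ would have to divide $H+d+1$, whereas $H+e<H+d+1<2H$. Hence $x_p$ objects.
- If anybody joins the coalition of $Z_\ell$, the green share becomes $\frac{2\ell+2}{2\ell+3}$ or $\frac{2\ell+1}{2\ell+3}$. Both fractions have odd denominators, so the team objects.
- If a host joins a private agent who is alone, that agent obtains share $\frac12$ and objects.

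Thus the outcome is individually stable.

($\Leftarrow$) Let $\pi$ be an IS outcome.

**Claim 3.** *The outcome $\pi$ contains a state coalition.*

Suppose not. Call a coalition of $\pi$ *regular* if it is a leader coalition, or if it has a blue member and no green member. By Claim 1, every host is in a regular coalition, a small coalition or a homogeneous red coalition. Small coalitions contain fewer than $K$ hosts, so some blue agent is in a regular coalition. Regular coalitions together contain at most $K+1$ non-red agents. By individual rationality, they contain at most $\sigma(K+1)=T$ red agents.

Let $C$ be a regular coalition with $t$ red and $u$ non-red agents. We first show that
$$t+1>\sigma u.\tag{4}$$
If (4) fails, all members of $C$ accept a red newcomer. Indeed, the red ratio increases but stays at most $\sigma$, and the leader, if present, approves her new share. There are two cases.

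- Suppose $t>Du$. Some red agent is in no regular coalition, so she is not happy. She becomes happy by joining $C$.
- Suppose $t\le Du$. Then regular coalitions contain at most $T-(\sigma-D)$ red agents, and small coalitions contain fewer than $K\le\sigma$. Hence one of the $T+D$ red agents is in a homogeneous coalition. She gains by joining $C$.

Both cases contradict stability, so (4) holds. By (1), it follows that $t>(2D+1)u-1\ge D(u+1)$. Therefore the red members of a regular coalition remain happy when one non-red agent joins.

If there is no leader coalition, the leader is in a homogeneous coalition. Any regular coalition has between $D+1$ and $T+K=H$ hosts, so she has an IS-deviation to it.

Hence there is a leader coalition $C$. Let $t$ and $u$ be as above, so that $C$ has $u-1$ blue members. If $u=K+1$, then (4) gives $t\ge T$, and $C$ has at least $H$ hosts, which is too many for a leader coalition. So some blue agent is outside $C$, and by Claim 2(a) she is not happy. If she joins $C$, the coalition has $u$ blue agents and $t+1>\sigma u$ others, so all its blue members are happy. The red members remain happy, and the leader approves her new share. This IS-deviation proves Claim 3.

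Let $X\in\pi$ be a state coalition, with state $\langle j,e\rangle$. At most $D$ hosts are outside $X$. Hence there is no leader coalition and no other state coalition. Together with Claims 1 and 2, this has the following consequences.

- No host outside $X$ is happy.
- A chain agent outside $X$ is in a homogeneous coalition or a mover coalition. She therefore gains by moving to any state that she approves.
- The hosts in $X$ are happy. They remain happy when a non-red agent joins, provided that the number of green agents stays at most $L$.

**Claim 4.** *The state of $X$ is the last state of a branch.*

We exhibit an IS-deviation to $X$ in every other case. Note that if the state lies on a branch, then the green members of $X$ are exactly its crew.

*Case 1: $e=0$ and $j<g_1$.* The green members form the set $V_j$, and all of them approve $\langle j+1,0\rangle$. If $j+1<g_1$, then $v_{j+1}$ approves this state and joins. If $j+1=g_1$, then all $D+1$ movers are outside $X$. A mover coalition has at least as many hosts as movers, so some mover is in a homogeneous coalition. She tolerates $\langle g_1,0\rangle$ and joins.

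*Case 2: $e=0$, $j\ge g_1$, and the set of green members is not $V_j$.* Then $j<L$, and some $v_h$ with $h\le j$ is outside $X$. She approves $\langle j+1,0\rangle$. Every agent who approves $\langle j,0\rangle$ also approves $\langle j+1,0\rangle$. Every agent who tolerates $\langle j,0\rangle$ tolerates or approves $\langle j+1,0\rangle$. So $v_h$ joins.

If $e=0$ and neither case applies, then $v_j$ is in $X$ but does not approve its state. She must tolerate it, so $j=g_i$ for some $i$. Two cases remain.

*Case 3: $0\le e<d$, and the set of green members is $V_{g_i}$.* Agent $x_i$ tolerates both $\langle g_i,e\rangle$ and $\langle g_i,e+1\rangle$, and the other green members approve both. So they all accept another host. If a blue agent is outside $X$, she joins and becomes happy. Otherwise $X$ has $K$ blue and $T+e$ red agents, and some red agent is outside. When she joins, the red ratio becomes $\frac{T+e+1}{K+g_i}$, which is at most $\sigma$ by (3). By Claim 2(b), she and all other hosts in the coalition are then happy.

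*Case 4: the state is $\langle g_i+r,d\rangle$ with $0\le r<p-i$.* Mover $x_{i+r+1}$ is outside $X$ and approves the next state of the branch. Each green member of $X$ is indifferent between the two states. So $x_{i+r+1}$ joins. This proves Claim 4.

Thus $X$ is in the last state of some branch $i$. It contains all movers, $x_i$ only tolerates it, and exactly $D-d=q$ hosts are outside it.

Suppose that one of these hosts is in a coalition $C$ without green agents. Since $|C|\le D$, agent $x_i$ strictly prefers $\frac1{|C|+1}$ to her current share. The blue members of $C$ accept her. So do the red members, who are not happy now and would be content afterwards. This contradicts stability.

By Claim 1, all $q$ hosts outside $X$ are therefore in team coalitions. Each team coalition has one host, so there are $q$ disjoint teams, and their sets form an exact cover.

This completes the reduction. Applying it to any no-instance gives a game with no IS outcome. ∎

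**Example 3.2.** For the trivial no-instance with $q=1$ and $m=0$, take $H=821$, $d=2$ and $(g_1,g_2,g_3,g_4)=(5,11,17,23)$. Then $D=3$, $K=16$ and $L=23$. The conditions of Lemma 2.2 hold, since $821$ and $823$ are prime, $822=2\cdot3\cdot137$, and $17\cdot39\le821$. We obtain a $3$-HDG with $808$ red, $16$ blue and $26$ green agents that has no IS outcome.

Every $k$-HDG is a $k$-tuple HDG, so Theorem 3.1 also applies to that model. Boehmer and Elkind note that their hardness result for $k\ge5$ holds under strict preferences. The same is true for $k\ge3$.

**Corollary 3.3.** *For every fixed $k\ge3$, it is NP-complete to decide whether a $k$-tuple HDG has an IS outcome, even if every agent has a strict order over compositions.*

*Proof.* Membership in NP and the reduction to $k=3$ are as before. Take the game from Theorem 3.1, and refine each indifference class of each agent as follows. Compositions with green agents come first. Among them, a larger denominator of the green share, in lowest terms, is better. Among compositions without green agents, a larger red share is better. Remaining ties are broken arbitrarily.

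A coalition that is individually rational in the new game is individually rational in the old one. Each deviation used in direction ($\Leftarrow$) is of one of three kinds:

- a red agent joins a coalition with a blue member and no green member;
- a green agent joins a coalition with no green member;
- a leader or state coalition grows into a leader or state coalition.

In the third kind, the denominator of the green share equals the size of the coalition, so it increases. Hence in all three kinds, ties are broken in favor of admitting the newcomer. These moves remain IS-deviations, and direction ($\Leftarrow$) is unaffected.

In direction ($\Rightarrow$), every move either leaves the deviator's composition unchanged or makes the deviator or a receiving agent strictly worse off. This remains true after ties are broken. ∎

For $k=2$ the two models coincide. Theorem 2.1 therefore shows that, unless $\mathrm{P}=\mathrm{NP}$, the bound $k\ge3$ is optimal in both hardness results.

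## 4 Single-Peaked Preferences

Following Boehmer and Elkind, we call a $k$-HDG *single-peaked* if every agent has a peak $\rho$ such that she weakly prefers $\theta$ to $\theta'$ whenever $\theta'<\theta\le\rho$ or $\rho\le\theta<\theta'$. This definition allows ties on either side of the peak. Boehmer and Elkind asked whether the algorithm for single-peaked anonymous games extends to single-peaked $k$-HDGs. No such extension is possible.

**Theorem 4.1.** *For every $k\ge25$, there is a single-peaked $k$-HDG with $k+1$ agents and no IS outcome.*

*Proof.* It suffices to treat $k=25$, since we can add one-agent classes whose members strictly prefer larger shares.

**Construction.** The agents are $a,b,f,h_1,h_2$ and a set $W$ of $21$ further agents. Agents $b$ and $f$ form one class, and every other agent forms her own class. Below, a plain interval is an indifference class. Within an interval marked $\downarrow$, smaller shares are strictly better.
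$$\begin{aligned}
w\in W:\quad&(0,1]^{\downarrow}\\
h_1,h_2:\quad&[\tfrac15,1]^{\downarrow}\succ(0,\tfrac15)\\
f:\quad&[\tfrac25,1]^{\downarrow}\succ(0,\tfrac25)\\
a:\quad&\tfrac15\succ[\tfrac1{22},\tfrac15)\succ(\tfrac15,1]^{\downarrow}\succ(0,\tfrac1{22})\\
b:\quad&\tfrac14\succ[\tfrac1{22},\tfrac14)\succ(\tfrac14,\tfrac12]\succ(\tfrac12,1]\succ(0,\tfrac1{22})
\end{aligned}$$
These orders are single-peaked on the feasible shares.

**Correctness.** Suppose that $\pi$ is an IS outcome. By individual rationality, a coalition containing $h_1$, $h_2$ or $f$ has at most five members. If it contains $f$ but not $b$, it has at most two.

Call a coalition *large* if it is a subset of $W\cup\{a,b\}$, has at least five members, and has at least six members if it contains $a$. Every other coalition of $\pi$ has at most five members. A large coalition with at most $21$ members accepts any newcomer from $W\cup\{a,b\}$.

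Suppose that $\pi$ has no large coalition. Then the coalitions meeting $\{a,h_1,h_2\}$ contain at most $12$ agents of $W$ in total. The other coalitions meeting $\{b,f\}$ contain at most $4$. So at least five agents lie in coalitions contained in $W$. There cannot be two such coalitions, since a member of one would move to another that is at least as big. Hence these agents form a large coalition, a contradiction.

Let $Y$ be a large coalition of maximum size in $\pi$. No coalition of $\pi$ is bigger. If $|Y|\le21$, then any agent in $W\setminus Y$ would join $Y$, so $Y=W$. Size $23$ is unacceptable to $a$. Thus either $Y=W$, or $Y=(W\cup\{a,b\})\setminus\{u\}$ for some agent $u\in W\cup\{a,b\}$.

If $Y=W$, then $a$ joins $Y$ unless her share is $\frac15$. So $\{a,b,f,h_1,h_2\}\in\pi$. But then $b$ has share $\frac25$ and joins $Y$.

Otherwise, the agents outside $Y$ are $h_1,h_2,u,f$. We claim that if $f$ is not with $b$, then $\{h_1,h_2,u\}\in\pi$. In this situation $f$ has at most one partner, so at least two of $h_1,h_2,u$ are not with $f$. Two singletons among them would merge, so two of them share a coalition without $f$. If this coalition is a pair, it accepts the third agent. She gains by joining, because she is either alone, or is paired with $f$ and hence is not $b$. This proves the claim.

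If $u\ne b$, then $b\in Y$ and the claim applies. Agent $b$ obtains her peak $\frac14$ by joining $\{h_1,h_2,u\}$, and all three members accept her.

Finally, let $u=b$, so that $a\in Y$. If $f$ is not with $b$, then by the claim she is alone, and she has an IS-deviation to $\{h_1,h_2,b\}$ because $b$ is indifferent between $\frac13$ and $\frac12$. So $f$ is with $b$. An agent $h_i$ outside their coalition would gain by joining it and would be accepted. Hence $\{b,f,h_1,h_2\}\in\pi$. Now $a$ obtains her peak $\frac15$ by joining this coalition. Agents $f,h_1,h_2$ also reach their peaks, and $b$ is indifferent between $\frac12$ and $\frac25$.

In every case there is an IS-deviation, a contradiction. ∎

## 5 Conclusions

In both models of diversity games, individual stability is now classified for every fixed number of classes. With at most two classes, an IS outcome always exists and can be found efficiently. With three or more, it may not exist, and the existence problem is NP-complete. In our reduction all red agents have the same preferences, and so do all blue agents.

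Our constructions for $k$-HDGs use ties, which Corollary 3.3 removes only in the $k$-tuple model. We do not know whether three classes suffice for non-existence when orders over shares are strict. We have also not determined the least $k$ for which Theorem 4.1 holds, or whether strictly single-peaked preferences, as defined by Bredereck et al., guarantee an IS outcome for every $k$.
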